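\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\bar d}

\begin{document}

\title{On the distance spectral extremal problem\\ for graphs with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Zhou asked which connected graph with $m$ edges has the minimum distance spectral radius, and Chen, Li and Li recently completed the answer. Their theorem is the case $m>\binom{n-1}{2}$ of the problem in which both the order $n$ and the size $m$ are prescribed.

In this paper, we study that problem for all $m$ and find two thresholds. First, if $m\ge Cn^{3/2}$, then the degrees of every minimizer differ by at most one. This is best possible up to the absolute constant $C$, since it fails for $m\le(\frac12-\varepsilon)n^{3/2}$. Second, the minimizers stop having a dominating vertex at $m=(3^{-1/3}+o(1))n^{4/3}$. Below this point we list all minimizers, except for $O(n^{1/3})$ values of $m$, for which we determine their degrees.

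The proofs combine a resolvent comparison, a rewiring on a random vertex set, constructions of graphs of diameter two, and a count of paths of length two.
\end{abstract}

\section{Introduction}

All graphs are simple. For a graph $G$, we write $d_v$ and $N(v)$ for the degree and the neighborhood of a vertex $v$, and $\Delta$ and $\delta$ for the maximum and minimum degree. We call $G$ \emph{almost regular} if $\Delta-\delta\le1$. A vertex is \emph{dominating} if it is adjacent to all other vertices, and $K_1\vee F$ is obtained from $F$ by adding a dominating vertex. The adjacency matrix is $A=A(G)$ and the complement is $\overline G$. We use $\one$, $J$ and $I$ for the all-ones vector, the all-ones matrix and the identity matrix, and $\|\cdot\|$ for the Euclidean and operator norms. Let $\G(n,m)$ be the class of connected graphs with $n$ vertices and $m$ edges. Throughout the paper,
\[
\dd:=2m/n,\qquad k:=\lfloor\dd\rfloor,\qquad b:=2m-kn,\qquad a:=n-b.
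\]
Thus an almost regular graph in $\G(n,m)$ has $a$ vertices of degree $k$ and $b$ of degree $k+1$.

\subsection{The Brualdi--Hoffman and Hong type extremal problems}

Brualdi and Hoffman \cite{BH} asked for the graph of given size with the largest adjacency spectral radius, and Rowlinson \cite{Row} determined it. For the minimum, one fixes the order as well. In 1993, Hong \cite{Hong} asked whether the graphs in $\G(n,m)$ with the smallest adjacency spectral radius are almost regular. Cioab\u a, Gupta and Marques \cite{CGM} confirmed this for $m\ge\binom{n-1}2-2$ and in some sporadic cases. Recently, Ben-Shimon, Eisner and Hoory \cite{BEH} solved a weighted relaxation, which settles on average $\Theta(n\log n)$ values of $m$ for each $n$. Most pairs $(n,m)$ remain open.

\subsection{The distance spectral extremal problem}

The \emph{distance spectral radius} $\rho(G)$ of a connected graph is the largest eigenvalue of its distance matrix $D(G)$. The study of this matrix goes back to Graham and Pollak \cite{GP}; see the survey \cite{AH}. A \emph{minimizer} is a graph with the smallest $\rho$ in $\G(n,m)$.

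The minimizers are known at the two ends of the range of $m$. At the sparse end, the star is optimal among trees \cite{SI}, and the star with one more edge is optimal among unicyclic graphs \cite{YWZS}. At the dense end, let $P_{n,c}$ be the disjoint union of $c$ paths of nearly equal orders on $n$ vertices. Lin and Zhou \cite{LZ} proved the next theorem for $s\ge\frac{n-6}2$ and conjectured the rest, which was proved by Chen, Li and Li \cite{CLL}.

\begin{thm}[\cite{LZ,CLL}]\label{thm-old}
Let $m=\binom{n-1}2+s\ge3$ with $1\le s\le n-1$. Then $\overline{P_{n,s+1}}$ uniquely minimizes $\rho$ among connected graphs with $m$ edges, and in particular in $\G(n,m)$.
\end{thm}

This covers $n-1$ values of $m$ for each $n$. It rests on the fact, due to Lin and Zhou, that the minimizers in this range are almost regular. Our main result extends that fact to all but $O(n^{3/2})$ values of $m$. It answers the distance analogue of Hong's question in that range.

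\begin{thm}\label{thm-main}
There is an absolute constant $C$ such that if $m\ge Cn^{3/2}$ or $k\ge\frac{n-1}2$, then every minimizer in $\G(n,m)$ is almost regular and has diameter at most $2$.
\end{thm}

The order $n^{3/2}$ cannot be lowered. For approximate regularity we also find the constant.

\begin{thm}\label{thm-moore}
Fix $\varepsilon>0$, let $n$ be large, and let $G$ be a minimizer in $\G(n,m)$.
\begin{enumerate}[(i)]
\item If $m\le(\frac12-\varepsilon)n^{3/2}$, then $\Delta\ge(n-O(1))/\dd>\dd+1$, so $G$ is not almost regular.
\item If $m\ge(\frac12+\varepsilon)n^{3/2}$, then $G$ has diameter at most $2$, all but $O(\sqrt n)$ of its vertices have degree $k$ or $k+1$, and $0\le\rho(G)-(2n-2-\dd)\le\frac1{2n}$.
\end{enumerate}
\end{thm}

Theorem \ref{thm-main} leads to further exact solutions in the dense range. The extremal structure below is the one that appears for the adjacency matrix in \cite{BEH}.

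\begin{thm}\label{thm-exact}
Let $k\ge\frac{n-1}2$ and $b>0$. Put $d=n-1-k$ and $X=\min\{ad,b(d-1)\}$, and suppose that $a$ and $b$ divide $X$. Then $G$ is a minimizer if and only if $\overline G$ has $a$ vertices of degree $d$, each with $X/a$ neighbors of degree $d-1$, and $b$ vertices of degree $d-1$, each with $X/b$ neighbors of degree $d$.
\end{thm}

Sparse minimizers look quite different, and here the threshold is asymptotically exact.

\begin{thm}\label{thm-dom}
Fix $\varepsilon>0$, let $n$ be large, and put $m_0=3^{-1/3}n^{4/3}$.
\begin{enumerate}[(i)]
\item If $m\le(1-\varepsilon)m_0$, then every minimizer has a dominating vertex.
\item If $(1+\varepsilon)m_0\le m\le n(n-2)/2$, then no minimizer has a dominating vertex.
\end{enumerate}
\end{thm}

For $m>n(n-2)/2$, every graph in $\G(n,m)$ has a dominating vertex.

\begin{thm}\label{thm-sparse}
Fix $\varepsilon>0$, let $n$ be large and $m\le(1-\varepsilon)m_0$. Write $2(m-n+1)=r(n-1)+b'$ with $0\le b'<n-1$, and put $a'=n-1-b'$. Every minimizer is $K_1\vee F$, where $F$ has $a'$ vertices of degree $r$ and $b'$ vertices of degree $r+1$. Moreover:
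\begin{enumerate}[(i)]
\item Suppose that $a'\ge r+1$, and that $b'=0$ or $b'\ge r+2$. Then $K_1\vee F$ is a minimizer if and only if $F$ is the disjoint union of an $r$-regular graph and an $(r+1)$-regular graph.
\item Otherwise, let $S$ be the smaller of the two degree classes of $F$. Exclude the case that $r$ is even and $a'\in\{1,r\}$. Then $K_1\vee F$ is a minimizer if and only if $S$ is a clique, every vertex of $F-S$ has at most one neighbor in $S$, and $S\cup N_F(S)$ is a component of $F$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} We do not know whether every $C>\frac12$ works in Theorem \ref{thm-main} for large $n$. We also do not list the minimizers for every $m$. Such a list would decide whether a Moore graph of degree $57$ exists, because $\rho(G)=2n-2-\dd$ holds exactly for regular graphs of diameter at most $2$.

\medskip
The difficulty is the diameter. When $k<\frac{n-1}2$, moving a single edge may create a pair at distance $3$. Such a pair costs about $2/n$ in $\rho$, while balancing two degrees gains only about $1/n^2$.

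\paragraph{Our approach.}
We start from the resolvent comparison of Chen, Li and Li \cite{CLL}, applied to $G$ instead of $\overline G$. The proof of Theorem \ref{thm-main} then has three stages. For $k\ge\frac{n-1}2$, we estimate the effect of moving one edge to second order. For moderately large $k$, we rebuild the graph on a small random vertex set, which changes two degrees and keeps the diameter. For $k$ down to order $\sqrt n$, we show that diameter two forces many edges between the two degree classes, and we construct almost regular graphs that meet this bound up to $3.2n$ edges.

For sparse graphs, we count pairs of vertices with more than one common neighbor. This gives a dichotomy in the spirit of Deza's theorem on set systems \cite{Deza}: either one vertex is nearly dominating, or the graph does no better than a blow-up of a projective plane.

\section{Proof of the main result}

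\subsection{The comparison principle}

Let $G$ be any graph with $n$ vertices and $m$ edges, and let $\mu>n/2$. Splitting a vector $x$ into its positive and negative parts gives $x\T Ax\ge-\frac12(\sum|x_v|)^2\ge-\frac n2\|x\|^2$. Hence
\[
R:=(\mu I+A)^{-1}\ \text{ is positive definite, and }\ \|R\|\le(\mu-n/2)^{-1}.
\]
Put $\Psi_G(\mu):=\one\T R\one$, and let $\sigma(G)$ be the largest eigenvalue of $2J-A$. For connected $G$, let $f(G)$ be the number of ordered pairs at distance at least $3$. Part (i) of the next lemma is a variant of the comparison principle in \cite{CLL}.

\begin{lemma}\label{lem-comp}
\begin{enumerate}[(i)]
\item We have $\sigma(G)\ge2n-\dd$, and $\sigma(G)-\mu$ has the same sign as $\Psi_G(\mu)-\frac12$. If $\mu=\sigma(G)$, then $R\one$ is a positive eigenvector of $2J-A$ for $\mu$.
\item If $G$ is connected, then $\rho(G)+2\ge\sigma(G)$, with equality if and only if $f(G)=0$. Also $\rho(G)+2\ge2n-\dd+f(G)/n$.
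\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\mu I+A-2J$ is congruent to $I-2zz\T$ with $z=R^{1/2}\one$, whose least eigenvalue is $1-2\Psi_G(\mu)$. If $\Psi_G(\mu)=\frac12$, then $(2J-A)R\one=\mu R\one$. Next, $D(G)+2I=2J-A+E$, where $E$ is a nonnegative integer matrix with $f(G)$ nonzero entries. The remaining statements follow from the Perron--Frobenius theorem and the Rayleigh quotient of $\one$.
\end{proof}

Consequently, if $G$ is a minimizer and $\mu=\rho(G)+2$, then
\begin{equation}\label{e-min}
\Psi_{G_0}(\mu)\ge\tfrac12\qquad\text{for every }G_0\in\G(n,m)\text{ of diameter at most }2.
\end{equation}
For all vectors $x$ and $z$, direct expansion gives
\begin{align}
\Psi_G(\mu)&=2\,\one\T x-x\T(\mu I+A)x+u\T Ru,\qquad\text{where } u=\one-(\mu I+A)x,\label{e-var}\\
\mu\,z\T Rz&=\|z\|^2-\mu^{-1}z\T Az+\mu^{-1}(Az)\T R(Az).\label{e-res}
\end{align}
We put
\[
c:=(\mu+\dd)^{-1},\quad y:=A\one-\dd\one,\quad Z(G):=\|y\|^2,\quad \varphi(G):=\sum_v(d_v-k)(d_v-k-1).
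\]
Then $\varphi(G)=Z(G)-ab/n$. If $G$ is almost regular then $\varphi(G)=0$, and otherwise $\varphi(G)\ge2$.

\begin{lemma}\label{lem-id}
\begin{enumerate}[(i)]
\item We have $R\one=c\one-cRy$ and $\Psi_G(\mu)=cn+c^2y\T Ry$.
\item Let $x_v=(\mu+d_v)^{-1}$, and let $L$ be the Laplacian matrix of $G$. Then
\[
\Psi_G(\mu)=\frac a{\mu+k}+\frac b{\mu+k+1}+\sum_v\frac{(d_v-k)(d_v-k-1)}{(\mu+d_v)(\mu+k)(\mu+k+1)}+x\T Lx+(Lx)\T R(Lx).
\]
\item Let $x=R\one$, and let $G'$ have adjacency matrix $A+M$ and resolvent $R'=(\mu I+A+M)^{-1}$. Then $\Psi_{G'}(\mu)-\Psi_G(\mu)=-x\T Mx+(Mx)\T R'(Mx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (\ref{e-var}) to $c\one$ for (i), to the given $x$ for (ii), and to $G'$ and $R\one$ for (iii). In (ii), the first three terms add up to $\sum_vx_v$, by the identity $\frac1{z+t}=\frac{1-t}z+\frac t{z+1}+\frac{t(t-1)}{(z+t)z(z+1)}$.
\end{proof}

\subsection{Graphs of diameter two with prescribed degrees}

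\begin{lemma}\label{lem-ext}
Let $K$ be a graph on $\nu$ vertices, and let $g:V(K)\to\{\alpha,\dots,\beta\}$ have even sum, where $\alpha\ge1$. Put $\tau=\beta-\alpha+\Delta(K)+1$, and suppose that
\[
\beta+\tau\le3\nu/5\qquad\text{and}\qquad(\beta+\tau)\min\{\beta,\tau\}\le\alpha\nu/3.
\]
Then some graph $F$ on $V(K)$ with degree function $g$ is edge-disjoint from $K$.
\end{lemma}

\begin{proof}
By the Erd\H os--Gallai theorem \cite{EG}, $g$ is the degree function of a graph if $j\beta\le j(j-1)+(\nu-j)\min\{\alpha,j\}$ for $1\le j\le\nu$. This is clear for $j\le\alpha$ and for $j>\beta$. For the other $j$, we have $j(\beta+1-j)\le\beta(\beta-\alpha)\le\alpha\nu/3\le(\nu-j)\alpha$.

Choose such a graph $F$ with the fewest edges in $K$, and suppose that $uv$ is a common edge. Let $P$ be the set of vertices other than $u$ that are not adjacent to $u$ in $F\cup K$, and define $P'$ likewise for $v$. Each of these sets misses at most $\beta+\tau$ vertices.

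There is no edge $zw$ of $F$ with $z\in P$ and $w\in P'$, since otherwise we could replace $uv,zw$ by $uz,vw$. Fix $w\in P'$, and let $z'\in N_F(z)$ for some $z\in P$. Then $z'$ is adjacent in $F\cup K$ to every $w'\in N_F(w)\setminus\{z'\}$, since otherwise we could replace $uv,zz',ww'$ by $uz,vw,z'w'$. As $N_F(w)$ is disjoint from $P$, the vertex $z'$ has at most $\min\{\beta,\tau\}$ neighbors in $P$ in the graph $F$. All such vertices $z'$ lie outside $P'$. Hence $2\alpha\nu/5\le\alpha|P|\le(\beta+\tau)\min\{\beta,\tau\}$, a contradiction.
\end{proof}

We use the polarity graph of Erd\H os, R\'enyi and S\'os \cite{ERS}. Let $q$ be a prime and $N=q^2+q+1$. Orthogonality of points in the projective plane over $\mathbb F_q$ gives a symmetric $0$--$1$ matrix $P$ of order $N$ with row sums $q+1$ and $P^2=qI+J$. For a vector $\mathbf s$ of $N$ positive integers, define a graph $B(\mathbf s)$ as follows. It has $N$ \emph{original} vertices, where distinct $i,j$ are adjacent if $P_{ij}=1$. It also has $s_i-1$ \emph{clones} of each $i$, adjacent to the originals $j$ with $P_{ij}=1$. Since $P^2$ is positive, $B(\mathbf s)$ has diameter $2$. Clones have degree $q+1$, and the original $j$ has degree $(P\mathbf s)_j-P_{jj}$.

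\begin{lemma}\label{lem-apriori}
Fix $\varepsilon>0$ and let $n$ be large.
\begin{enumerate}[(i)]
\item Some graph of order $n$ and diameter $2$ has maximum degree at most $(1+o(1))\sqrt n$.
\item If $m\ge(\frac12+\varepsilon)n^{3/2}$, then $\G(n,m)$ contains an almost regular graph of diameter at most $2$.
\item For such $m$, every minimizer $G$ has diameter at most $2$, and $\mu=\rho(G)+2$ satisfies $0\le\mu+\dd-2n\le\frac1{2n}$. If $\dd\le n/2$, then also $Z(G)\le3ab/n\le n$ and $\varphi(G)=O(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the prime number theorem, we can choose $q$ with $(1-o(1))n\le N\le n$. Clone a uniformly random set of $n-N$ points once each. By the Chernoff bound for the hypergeometric distribution, with high probability every line contains $o(q)$ of these points.

(ii) If $k\ge\frac{n-1}2$, then every almost regular graph will do. Otherwise, let $K$ be the graph from (i). Apply Lemma \ref{lem-ext}, where $g(v)$ is the desired degree of $v$ minus its degree in $K$. Here $\alpha=\Omega(k)$, $\beta=k+1$ and $\tau=O(\sqrt n)$.

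(iii) Let $G_0$ be given by (ii), with associated $y_0$ and $R_0$. Then $\|y_0\|^2=ab/n\le n/4$. By (\ref{e-min}) and Lemma \ref{lem-id} (i),
\[
\mu+\dd\le2n+2c\,y_0\T R_0y_0\le2n+\tfrac1{2n}.
\]
So $f(G)=0$ by Lemma \ref{lem-comp}. Therefore $\Psi_G(\mu)=\frac12$ and $y\T Ry\le y_0\T R_0y_0$, which yields
\[
\frac{Z(G)}{\mu+\Delta}\le\frac{ab/n}{\mu-k-1}.
\]
If $\dd\le n/2$, then $\mu\ge3n/2$, and so $Z(G)\le3ab/n$. Hence $\Delta\le\dd+\sqrt n=O(k)$, and the same inequality now gives $Z(G)\le ab/n+O(k)$.
\end{proof}

\subsection{Moving one edge}

\begin{lemma}\label{lem-move}
Among all graphs with $n$ vertices and $m$ edges, those that minimize $\sigma$ are almost regular. Consequently, Theorem \ref{thm-main} holds for $k\ge\frac{n-1}2$.
\end{lemma}

\begin{proof}
Suppose that $G$ minimizes $\sigma$ and $\Delta-\delta\ge2$. Let $\mu=\sigma(G)$ and $x=R\one$. Let $x_u$ be the smallest and $x_v$ the largest entry of $x$, and put $\omega=x_v-x_u$. The entries of $2J-A$ are $1$ or $2$, so $\omega\le x_u$.

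We have $(\mu-1)x=Jx+A(\overline G)x$. Subtracting the equations at a vertex of degree $\delta$ and a vertex of degree $\Delta$ gives
\[
(\mu-1)\omega\ge(n-1-\delta)x_u-(n-1-\Delta)x_v\ge2x_v-(n+1-\Delta)\omega.
\]
Thus $\omega\ge2x_v/\Lambda$, where $\Lambda=\mu+n-\Delta>n$.

From $(\mu I+A)x=\one$, the sum of $x$ over $N(u)\setminus\{v\}$ exceeds its sum over $N(v)\setminus\{u\}$ by $(\mu-A_{uv})\omega>0$. So some $w\in N(u)\setminus\{v\}$ is not adjacent to $v$. Let $G'=G-uw+vw$, $\gamma=\mu-n/2$ and $t=\omega/x_w\in[2/\Lambda,1]$. By Lemma \ref{lem-id} (iii),
\[
\Psi_{G'}(\mu)-\Psi_G(\mu)\le-2x_w\omega+\frac{2x_w^2+\omega^2}\gamma=\frac{x_w^2}\gamma\,(t^2-2\gamma t+2).
\]
The quadratic is negative at $t=1$, since $\gamma\ge n/2+1$. It is negative at $t=2/\Lambda$, since
\[
2\gamma-\Lambda=\mu-2n+\Delta\ge\Delta-\dd\ge2/n>2/\Lambda.
\]
By convexity it is negative in between. Hence $\sigma(G')<\sigma(G)$, a contradiction.

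If $k\ge\frac{n-1}2$, then almost regular graphs have diameter at most $2$. By Lemma \ref{lem-comp} (ii), $\rho$ and $\sigma$ then have the same minimizers.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-exact}}]
We first check that the described graphs exist. If $X=ad$, then $b>a$, and so $b>d$. If $X=b(d-1)<ad$, then $d\le a$, since otherwise $b>d>a$ and $b(d-1)\ge ad$. In both cases $X\le ab$, so there is a biregular bipartite graph with $X$ edges between the classes. One class needs no further edges. The other needs a regular graph whose degree sum $|ad-b(d-1)|$ is even and whose degree is less than its order; the case $a=d=1$ is ruled out by parity.

Let $G_0$ be such a graph. Its unit Perron vector $x$ for $2J-A(G_0)$ takes two distinct values $x',x''$ on the two classes. Let $G$ be almost regular with the same classes, and let $X'\le X$ be the number of edges of $\overline G$ between them. Then
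\[
\sigma(G)\ge x\T(2J-A(G))x=\sigma(G_0)+(X-X')(x'-x'')^2\ge\sigma(G_0).
\]
If equality holds, then $x$ is an eigenvector for $G$, which forces the stated numbers of neighbors. Lemma \ref{lem-move} completes the proof.
\end{proof}

\subsection{Rewiring on a random set}

In the rest of this section, we write $s:=\min\{a,b\}$, so that $ab/n\le s$.

\begin{lemma}\label{lem-rewire}
Let $n$ be large and $n^{3/5}\le k<\frac{n-1}2$. If $k\ge n^{7/10}$ or $s\le1000k$, then every minimizer is almost regular.
\end{lemma}

\begin{proof}
Suppose that a minimizer $G$ has $\Delta-\delta\ge2$. By Lemma \ref{lem-apriori}, $G$ has diameter $2$ and all its degrees are $(1+o(1))k$. Moreover, $\mu=\rho(G)+2\ge3n/2$ and $c=(1+o(1))/(2n)$. Let $x=R\one$ and $\xi=x-c\one=-cRy$. Then
\[
\|\xi\|^2\le c^2Z(G)/n^2\le\min\{3c^2s/n^2,\ c^2/n\}.
\]
Define $u,v,\omega$ as in Lemma \ref{lem-move}. Since $\sum_w(\mu+d_w)\xi_w=0$, we have $|\xi_u|,|\xi_v|\le\omega\le2c/\sqrt n$. Comparing the equations $(\mu I+A)x=\one$ at vertices of degree $\delta$ and $\Delta$ gives $\mu\omega\ge\Delta x_u-\delta x_v\ge2x_u-\delta\omega$. Hence
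\begin{equation}\label{e-omega}
\omega\ge2cx_u=(1-o(1))c/n.
\end{equation}

Put $p=n\log^2n/k^2$ and $r=pk$. Our assumptions give $p=o(1)$, $\log^2n\le r=o(\sqrt n)$ and $p^2ks=o(n)$. Select each vertex independently with probability $p$, and then add $u$ and $v$. By the Chernoff and Markov inequalities, we obtain a set $Y$ with $|Y|=(1+o(1))pn$ such that every vertex has $(1+o(1))r$ neighbors in $Y$, and
\[
\sum_{w\in Y}\xi_w^2\le2p\|\xi\|^2+2\omega^2.
\]
Let $K$ be a random graph on $Y$ with edge probability $k/(200n)$. With high probability, the following hold, since each individual event fails with probability $\exp(-\Omega(\log^2n))$:
\begin{itemize}
\item $K$ has diameter at most $2$, and $\Delta(K)\le r/100$;
\item for all $w\in Y$ and $z\notin Y$, the vertex $w$ has a $K$-neighbor in $N_G(z)\cap Y$.
\end{itemize}
Apply Lemma \ref{lem-ext} with $\alpha\ge0.98r$, $\beta\le1.01r$ and $\nu\ge1.98r$. It extends $K$ to a graph on $Y$ with the degrees of $G[Y]$, except that $u$ loses one and $v$ gains one. Substitute this graph for $G[Y]$, and call the result $G'$. Then $G'$ has $m$ edges. It has diameter at most $2$, because paths of length at most $2$ between vertices outside $Y$ are unchanged, and $K$ takes care of all other pairs.

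The matrix $M=A(G')-A$ is supported on $Y\times Y$. It satisfies $\|M\|\le3r$ and $M\one=e_v-e_u$, where $e_u,e_v$ are standard unit vectors. Thus $x\T Mx=2c\omega+\xi\T M\xi$, and by (\ref{e-omega}),
\[
|\xi\T M\xi|\le6rp\|\xi\|^2+6r\omega^2=o(c^2/n)+o(c\omega)=o(c\omega).
\]
Also $Mx=c(e_v-e_u)+M\xi$ and $\|M\xi\|=o(c)$. By (\ref{e-res}), $(e_v-e_u)\T R'(e_v-e_u)=(2+o(1))/\mu$. Now Lemma \ref{lem-id} (iii) gives
\[
\Psi_{G'}(\mu)-\tfrac12\le-(2-o(1))c\omega+(2+o(1))c^2/\mu\le\bigl(-2+\tfrac43+o(1)\bigr)c^2/n<0,
\]
which contradicts (\ref{e-min}).
\end{proof}

\subsection{Edges between the two degree classes}

In this subsection, we consider a sequence of pairs $(n,m)$ with $k^2/n\to\infty$, $k<n^{7/10}$ and $s\ge1$. For $G\in\G(n,m)$, let $V_0=\{v:d_v\le k\}$ and $V_1=\{v:d_v\ge k+1\}$. Let $X(G)$ be the number of \emph{cross edges}, those between $V_0$ and $V_1$, and let $\kappa_v$ be the number of cross edges at $v$. Let $g_*=(2-o(1))k$ be the larger root of $g+n/g=2k+2$, and put
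\[
X_*:=\max\{ab/g_*,\ s(k-s)\}.
\]

\begin{lemma}\label{lem-lower}
Every minimizer $G$ satisfies $X(G)\ge X_*-O\bigl((n/k+k)\varphi(G)\bigr)$.
\end{lemma}

\begin{proof}
Write $X=X(G)$, $\varphi=\varphi(G)$, $a_1=|V_0|$ and $b_1=|V_1|$. By Lemma \ref{lem-apriori}, $\Delta=O(k)$ and $\varphi\le2s$. The total distance of the degrees from $\{k,k+1\}$ is at most $\varphi/2$, so $|a_1-a|=|b_1-b|\le\varphi/2$.

Each pair in $V_0\times V_1$ is joined by an edge or by a path of length two with exactly one cross edge. If $a_1b_1>0$, then the Cauchy--Schwarz inequality gives
\[
a_1b_1\le X+\sum_v\kappa_v(d_v-\kappa_v)\le(2k+2)X-\frac{nX^2}{a_1b_1}+\Delta\varphi.
\]
The function $t\mapsto(2k+2)t-nt^2/(a_1b_1)$ equals $a_1b_1$ at $t=a_1b_1/g_*$, and its slope up to that point is at least $k$. Hence $X\ge a_1b_1/g_*-\Delta\varphi/k$, which is also true if $a_1b_1=0$. Thus $X\ge ab/g_*-O(n\varphi/k)$.

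If $s<k$, then one of the classes has $s_1$ vertices with $|s_1-s|\le\varphi/2$. Summing its degrees gives $X\ge s_1k-\varphi-s_1^2\ge s(k-s)-O(k\varphi)$.
\end{proof}

Both constructions below use the following operation. Suppose that a set is divided into blocks of size $\alpha$ or $\alpha+1$, and that $\Gamma$ is an $r$-regular graph on the blocks. To \emph{lift} $\Gamma$, we do the following for each of its edges. Take a matching between the two blocks that covers the smaller one. If a vertex is left over, join it to a vertex of the smaller block, using the vertices of that block in rotation. Then every vertex has a neighbor in each adjacent block, and its degree lies between $r$ and $r+\lceil r/\alpha\rceil$. Any matchings prescribed in advance between adjacent blocks can be included in a lift.

\begin{lemma}\label{lem-upper}
Suppose that $s>1000k$ or $k<n^{3/5}$. For large $n$, there is an almost regular $G_0\in\G(n,m)$ of diameter $2$ with $X(G_0)\le X_*+3.2n$ and $\sum_v\kappa_v^2=o(n^2)$.
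\end{lemma}

\begin{proof}
Fix sets $V_0$ and $V_1$ of sizes $a$ and $b$, which are to have degrees $k$ and $k+1$.

\medskip\noindent{\bf Case 1: $s>1000k$.}
Fix an absolute constant $\ell$ and sets $S_0,S_1\subset\Z_\ell$ of size at most $\ell/10$ such that $S_0-S_0=S_1-S_1=\Z_\ell$ and the four sets $\pm S_0,\pm S_1$ are pairwise disjoint. To find them, place each integer $0<x<\ell/2$ independently in one of $S_0,-S_0,S_1,-S_1$, with probability $1/50$ each, or in none. A given difference is missed with probability $e^{-\Omega(\ell)}$, so this succeeds for large $\ell$.

Put $h=k^2/a+k^2/b=k^2n/(ab)$. Then $h\to\infty$ and $h\le k/500$. Choose a multiple $g$ of $\ell$ and an even integer $r_0$ with
\[
g=g_*-10h+O(1),\qquad r_0=k-b/g-5h+O(1).
\]
Then $1.97k\le g\le2k+2$ and $g+n/g=2k-(10+o(1))h$. Hence
\[
r_1:=g-1-r_0=k-a/g-(5+o(1))h,
\]
and $r_0=(\frac12+o(1))g$. So there is an $r_0$-regular circulant graph $\Gamma$ on $\Z_g$ in which $i,j$ are adjacent whenever $j-i\in\pm S_0\pmod\ell$, and nonadjacent whenever $j-i\in\pm S_1\pmod\ell$.

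Divide $V_0$ into blocks $U_i$ and $V_1$ into blocks $W_i$, for $i\in\Z_g$, as equally as possible. Join $U_i$ completely to $W_i$. Lift $\Gamma$ to $V_0$, and lift $\overline\Gamma$ to $V_1$. Any $u\in U_i$ and $w\in W_j$ are now within distance $2$: for $i\ne j$, either $u$ has a neighbor in $U_j$, or $w$ has a neighbor in $W_i$. Two vertices in the same block also have a common neighbor.

\begin{claim}
The lifts can be chosen so that any two vertices in different blocks of the same class have a common neighbor.
\end{claim}

\begin{proof}[Proof of Claim]
We treat $V_0$; the argument for $V_1$ uses $S_1$ and $\overline\Gamma$. Let $\alpha=\lfloor a/g\rfloor=o(g)$, and take a prime $q$ with $\alpha<q\le2\alpha$. Number the vertices of each block by $0,1,2,\dots$; these numbers are distinct modulo $q$. Let $e=\lceil\log g/\log q\rceil$, and fix an injection $\lambda=(\lambda_1,\dots,\lambda_e):\Z_g\to\mathbb F_q^e$. A \emph{type} is a triple $(\iota,t,\eta)\in\{1,\dots,e\}\times\mathbb F_q\times\{0,\alpha\}$. There are $2eq=o(g)$ types. So we can give each index $j\in\Z_g$ a type in such a way that every type occurs on $\ell$ consecutive indices.

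Whenever $j-i\in S_0\pmod\ell$ and $j$ has type $(\iota,t,\eta)$, join $u\in U_i$ to $z\in U_j$ if
\[
u+t\lambda_\iota(i)\equiv z+\eta\pmod q.
\]
This is a matching. Each pair of blocks receives at most one such matching, since $S_0\cap(-S_0)=\emptyset$. Include these matchings in the lift.

Let $u\in U_i$ and $u'\in U_{i'}$ with $i\ne i'$. Choose $\iota$ with $\lambda_\iota(i)\ne\lambda_\iota(i')$, and then $t$ with $u+t\lambda_\iota(i)\equiv u'+t\lambda_\iota(i')$. Write this residue as $z+\eta$ with $0\le z<\alpha$ and $\eta\in\{0,\alpha\}$. As $S_0-S_0=\Z_\ell$, some $j$ of type $(\iota,t,\eta)$ has $j-i,\,j-i'\in S_0\pmod\ell$. The vertex $z$ of $U_j$ is a common neighbor of $u$ and $u'$.
\end{proof}

The graph now has diameter $2$. If the number of cross edges is odd, add one more. Since $ak+b(k+1)$ and one of its terms are even, both terms are even. So the missing degrees have even sum in each class.

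We have $\lfloor a/g\rfloor\ge a/(2.01k)$, so the lift gives each vertex of $V_0$ a degree between $r_0$ and $r_0+2.01h+1$. The same holds for $V_1$ with $r_1$. Thus every missing degree lies in $[2h,6h]$. We supply the missing edges inside each class by Lemma \ref{lem-ext}, where $\nu>1000k$ and $\beta+\tau\le1.1k$. The resulting graph $G_0$ satisfies
\[
X(G_0)\le\frac{ab}g+O(g)=\frac{ab}{g_*}+\frac{(10+o(1))k^2n}{gg_*}+O(k)\le X_*+2.6n.
\]
Finally, $\kappa_v=O(n/k)$, so $\sum_v\kappa_v^2=O(n^3/k^2)=o(n^2)$.

\medskip\noindent{\bf Case 2: $s\le1000k$ and $k<n^{3/5}$.}
Every almost regular graph has at most $s(k+1)$ cross edges, so $\sum_v\kappa_v^2=O(k^3)=o(n^2)$. If $s\le3n/k$, then the graph from Lemma \ref{lem-apriori} (ii) will do. So let $s>3n/k$.

Identify the smaller class with $\Z_s$, and let $k_1\in\{k,k+1\}$ be its desired degree. Divide the larger class $U$ into blocks $U_i$, for $i\in\Z_s$, as equally as possible. Choose an even integer $\ell=(1-10^{-4})k+O(1)$, and put $j=\lceil s/(2\ell)\rceil$ and $T=\{0,2\ell,\dots,2(j-1)\ell\}$. Join $U_i$ completely to $i+T$. Each vertex of $\Z_s$ receives at most
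\[
\kappa:=j\lceil n/s\rceil=n/s+O(n/k)\le k/3+o(k)
\]
edges. On $U$, place a graph of diameter $2$ with maximum degree $O(\sqrt n)=o(k)$.

If $s-1\le k_1-\kappa$, then make $\Z_s$ a clique, and the graph has diameter $2$.

Otherwise $s\ge k/2$, so $\kappa=o(k)$ and $s>\ell$. Place on $\Z_s$ a circulant graph of even degree $k_1-\kappa$ or $k_1-\kappa-1$. Choose its connection set to contain $\pm1,\dots,\pm\ell/2$ and all nonzero multiples of $\lceil\sqrt s\rceil$ in $(-s/2,s/2)$, so that it has diameter at most $2$. On $U$, add a lift of the circulant graph with connection set $\{\pm(\ell/2+1),\dots,\pm\ell\}$. The blocks have size tending to infinity, so this lift has degrees at most $(1+o(1))\ell$. Given $u\in U_i$ and $z\in\Z_s$, write $z=i+t+x$ with $t\in T$ and $|x|\le\ell$. If $|x|\le\ell/2$, then $z$ is equal or adjacent to the neighbor $i+t$ of $u$. If not, then $u$ has a neighbor in $U_{i+x}$, which is adjacent to $z$. So the diameter is again $2$.

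In both situations, raise every degree in $\Z_s$ to $k_1$ by adding cross edges. Always use an available vertex of $U$ with the fewest cross edges, so that each vertex of $U$ ends with $O(k^2/n)=o(k)$ of them. Every vertex of $U$ still misses $\Omega(k)$ edges, and Lemma \ref{lem-ext} supplies them inside $U$. The number of cross edges is at most the larger of $s(k_1-s+1)\le X_*+2s$ and
\[
s(\kappa+1)\le jn+o(n)\le\frac{sn}{2k}+1.1n\le X_*+1.2n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The case $k\ge\frac{n-1}2$ is Lemma \ref{lem-move}. Suppose that no constant $C$ works. Then there is a sequence of minimizers $G$ that violate the conclusion, with $k<\frac{n-1}2$ and $k^2/n\to\infty$. By Lemma \ref{lem-apriori}, they eventually have diameter $2$, so $\varphi(G)\ge2$. The same lemma then gives $s\ge1$. By Lemma \ref{lem-rewire}, we have $k<n^{7/10}$, and also $s>1000k$ or $k<n^{3/5}$. Let $G_0$ be given by Lemma \ref{lem-upper}.

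Put $\mu=\rho(G)+2=(2-o(1))n$, and
\[
\Psi_0=\frac a{\mu+k}+\frac b{\mu+k+1},\qquad w=\frac1{(\mu+k)^2(\mu+k+1)^2}.
\]
In Lemma \ref{lem-id} (ii), each cross edge contributes at least $w$ to $x\T Lx$. Since $\Delta(G)=o(n)$, Lemma \ref{lem-lower} gives
\[
\Psi_G(\mu)\ge\Psi_0+w\bigl((2-o(1))n\varphi(G)+X(G)\bigr)\ge\Psi_0+w\bigl(X_*+(4-o(1))n\bigr).
\]
For $G_0$, we have $x\T Lx=wX(G_0)$ and $\|Lx\|^2=w\sum_v\kappa_v^2$. Hence
\[
\Psi_{G_0}(\mu)\le\Psi_0+w\bigl(X_*+(3.2+o(1))n\bigr)<\Psi_G(\mu)=\tfrac12.
\]
This contradicts (\ref{e-min}) and completes the proof. \qed

\section{The sparse range}

\subsection{Counting paths of length two}

\begin{lemma}\label{lem-test}
Let $G$ be a minimizer with $\dd\le n/2$, and let $\mu=\rho(G)+2$. For every $G_0\in\G(n,m)$ of diameter at most $2$, with associated $y_0$ and $R_0$,
\begin{equation}\label{e-test}
Z(G)-\mu^{-1}y\T Ay+nf(G)/6\le\mu\,y_0\T R_0y_0.
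\end{equation}
In particular,
\begin{equation}\label{e-star}
Z(G)-\mu^{-1}y\T Ay+nf(G)/6\le(n-1-\dd)^2+O(n).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=c(\one-y/\mu)$. Since $\mu\ge3n/2$, its entries are at least $c/3$. With $E$ as in Lemma \ref{lem-comp}, we have $x\T(2J-A+E)x\le\mu\|x\|^2$. Using $2t^2\ge2t-\frac12$ for $t=\one\T x$, we get
\[
\tfrac12\ge2\,\one\T x-x\T(\mu I+A)x+x\T Ex\ge cn+c^2\bigl(\mu^{-1}Z(G)-\mu^{-2}y\T Ay+f(G)/9\bigr).
\]
Now (\ref{e-test}) follows from (\ref{e-min}) and Lemma \ref{lem-id} (i).

For (\ref{e-star}), take $G_0=K_1\vee F$ with $F$ almost regular. One entry of $y_0$ is $n-1-\dd$, and the others are $O(1)$. So $y_0\T A(G_0)y_0=O(n^2)$ and $\|A(G_0)y_0\|^2=O(n^3)$, and we apply (\ref{e-res}).
\end{proof}

Write $c_{uv}=|N(u)\cap N(v)|$, so that $c_{uu}=d_u$. For a vertex set $U$, let $W(U)$ be the sum of $\max\{c_{uv}-1,0\}$ over ordered pairs of distinct vertices of $U$. Put $W=W(V(G))$ and $f=f(G)$. We have $\sum_{u\ne v}c_{uv}=\sum_vd_v^2-2m$, and at most $2m+f$ ordered pairs of distinct vertices have $c_{uv}=0$. Therefore
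\begin{equation}\label{e-W}
n^2-n+W-f\le\sum_vd_v^2\le n^2+W+2m.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm-moore}}]
In (i), we have $\|A\|\le\sqrt{2m}=o(n)$, so (\ref{e-star}) gives $f=O(n)$. By (\ref{e-W}), $2m\Delta\ge n^2-O(n)$, as required. Part (ii) follows from Theorem \ref{thm-main} and Lemma \ref{lem-apriori} (iii), because $\varphi(G)=O(k)=O(\sqrt n)$ when $m<Cn^{3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dom}}

Put $Q=m/n$, so that $\dd=2Q$. The equation $m=m_0$ is equivalent to $3Q^3=n$.

\begin{proof}[{\bf Proof of (i)}]
Suppose that a minimizer $G$ has no dominating vertex. Let $\mathbf d=A\one$. Then
\[
y\T Ay=\mathbf d\T A\mathbf d-2\dd\|\mathbf d\|^2+n\dd^{\,3}\le\mathbf d\T A\mathbf d=\sum_ud_u\sum_vc_{uv}\le4mn+\Delta W.
\]
As $Z(G)=\|\mathbf d\|^2-4nQ^2$, the inequalities (\ref{e-star}) and (\ref{e-W}) give
\begin{equation}\label{e-waste}
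(1-\Delta/\mu)W+(n/6-1)f\le4nQ^2+O(m).
\end{equation}
Since $\Delta/\mu\le2/3$, we obtain $W=O(n^{5/3})$, $f=O(n^{2/3})$ and $\|\mathbf d\|^2=O(n^2)$.

Let $h$ be a vertex of degree $\Delta$. Put $P=N(h)$, and let $T$ be the set of the $t=n-1-\Delta\ge1$ remaining vertices. For $z\ne h$, write $p_z=|N(z)\cap P|$ and $t_z=|N(z)\cap T|$. Counting the pairs in $P\times T$ gives
\begin{equation}\label{e-PT}
\Delta t\le\sum_{v\in T}d_v+f+\sum_{z\ne h}p_zt_z.
\end{equation}
Also $\sum_{z\ne h}p_z^2=\sum_{u,v\in P}(c_{uv}-1)\le W+2m$ and $\sum_zt_z^2\le\|\mathbf d\|^2$. The Cauchy--Schwarz inequality gives $\Delta t=O(n^{11/6})$. Hence $t=O(n^{5/6})$ or $\Delta=O(n^{5/6})$.

\medskip\noindent{\bf Case 1: $t=O(n^{5/6})$.}
Put $Z'=\sum_{v\ne h}y_v^2$. We have $y_h=n-1-\dd-t>0$ and $\sum_{v\in P}y_v=-y_h-\sum_{v\in T}y_v\le\dd t$. Thus $y\T Ay\le2n\dd t+\sqrt{2m}\,Z'$, and (\ref{e-star}) yields
\begin{equation}\label{e-Zup}
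Z'\le(2+o(1))nt+O(n).
\end{equation}
In particular, $\sum_{v\in T}d_v\le\dd t+\sqrt{tZ'}=O(t\sqrt n)$.

Let $\theta=n^{2/5}$. The vertices $z$ with $d_z\le\theta$ contribute at most $\theta\sum_{v\in T}d_v=o(nt)$ to the last sum in (\ref{e-PT}). If $d_z>\theta$, then $d_z=(1+o(1))y_z$ and $p_zt_z\le\min\{1/4,\,t/\theta\}\,d_z^2$. So (\ref{e-PT}) gives
\[
Z'\ge(1-o(1))\max\{4nt,\ n\theta\}\ge(1-o(1))(3nt+n\theta/4),
\]
which contradicts (\ref{e-Zup}).

\medskip\noindent{\bf Case 2: $\Delta=O(n^{5/6})$.}
Let $H$ be the set of vertices of degree at least $n^{3/5}$, and let $U$ be the set of the other vertices. Then $|H|=O(n^{11/15})$. For $v\in U$, put $q_v=|N(v)\cap H|$, and let $q=\frac1n\sum_{v\in U}q_v\le Q$. We have
\[
W(H)\ge\sum_{v\in U}q_v^2-2m-|H|^2\ge nq^2-o(n^{5/3}).
\]
Together with (\ref{e-waste}), this gives
\begin{equation}\label{e-WU}
W(U)\le n(4Q^2-q^2)+o(n^{5/3}).
\end{equation}

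\begin{claim}
We have $q\,(W(U)+2m)\ge(1-o(1))n^2$.
\end{claim}

\begin{proof}[Proof of Claim]
Call two vertices of $U$ \emph{linked} if they have a common neighbor in $H$. At most $n+2m+f+\sum_{z\in U}d_z^2=o(n^2)$ ordered pairs are not linked. For $v\in U$, let $Y_v$ be the set of vertices linked to $v$. Partition $Y_v$ into $q_v$ parts $Y_{v,w}\subseteq N(w)$, indexed by $w\in N(v)\cap H$. By the Cauchy--Schwarz inequality,
\[
\sum_{z\notin N(v)}|N(z)\cap Y_v|^2\le q_v\sum_w\sum_{z\ne w}|N(z)\cap Y_{v,w}|^2
=q_v\sum_w\sum_{u,u'\in Y_{v,w}}(c_{uu'}-1)\le q_v(W(U)+2m).
\]
Now sum over $v\in U$. The right side becomes $nq(W(U)+2m)$. For each linked pair $u,u'$, fix a common neighbor $z(u,u')$. The left side is at least the number of pairwise linked triples $(v,u,u')$ in which $v$ is not adjacent to $z(u,u')$. This number is at least $|U|^3-o(n^3)-n^2\Delta=(1-o(1))n^3$.
\end{proof}

The function $q(4Q^2-q^2)$ increases on $[0,Q]$. So the claim and (\ref{e-WU}) give $3Q^3\ge(1-o(1))n$, contrary to $m\le(1-\varepsilon)m_0$.
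\end{proof}

\begin{proof}[{\bf Proof of (ii)}]
First let $m\ge0.51n^{3/2}$. If $\dd\le n/2$, then $\Delta\le\dd+\sqrt n<n-1$ by Lemma \ref{lem-apriori}. If $\dd>n/2$, then $\Delta=\lceil\dd\rceil\le n-2$ by Lemma \ref{lem-move}.

Now let $Q\le0.51\sqrt n$, and suppose that a minimizer $G$ has a dominating vertex $h$. Then $y\T Ay\le-2y_h^2+n\sum_{v\ne h}y_v^2$. So the left side of (\ref{e-test}) is at least $y_h^2=n^2-O(m)$.

Choose a prime $q=(1-o(1))Q$ with $q+1\le Q$. Then $N=q^2+q+1\le0.27n$. Take $B(\mathbf s)$ with $\sum_is_i=n$ and the $s_i$ as equal as possible. It has at most $n(q+1)\le m$ edges. Add an almost regular graph on the clones to obtain a graph $G_0\in\G(n,m)$.

The degrees of the originals have sum $(1-o(1))m$, and their squares have sum at most
\[
\|P\mathbf s\|^2=n^2+q\|\mathbf s\|^2\le n^2+n^2/q+qn.
\]
The degrees of the $n-N$ clones differ by at most one and have sum $(1+o(1))m$. Hence
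\[
Z(G_0)\le n^2+(1+o(1))\frac{n^2}Q+\Bigl(\frac n{n-N}-4+o(1)\Bigr)nQ^2.
\]
If $Q\le n^{2/5}$, then $N=o(n)$ and $n^2/Q\le3nQ^2/(1+\varepsilon)^3$. If $Q>n^{2/5}$, then $n^2/Q=o(nQ^2)$ and $n/(n-N)<1.4$. In both cases $Z(G_0)\le n^2-\Omega(nQ^2)$.

The edges between originals and clones form a bipartite graph with degrees at most $(q+1)\lceil n/N\rceil$ on one side and $q+1$ on the other. The remaining edges form a graph of maximum degree $O(Q)$. So $\|A(G_0)\|=O(\sqrt n)$, and the right side of (\ref{e-test}) is at most
\[
(1+O(n^{-1/2}))Z(G_0)\le n^2-\Omega(nQ^2)+O(n^{3/2}).
\]
Both $m$ and $n^{3/2}$ are $o(nQ^2)$, so this contradicts (\ref{e-test}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-sparse}}

Let $\mu-2$ be the minimum of $\rho$ on $\G(n,m)$. By (\ref{e-var}), $\Psi_G(\mu)$ is the maximum of $2\,\one\T x-x\T(\mu I+A)x$. Fixing the entry $\beta$ at the dominating vertex, we find
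\[
\Psi_{K_1\vee F}(\mu)=\max_\beta\bigl(2\beta-\mu\beta^2+(1-\beta)^2\Psi_F(\mu)\bigr).
\]
The maximum is not attained at $\beta=1$, so this is strictly increasing in $\Psi_F(\mu)$. By Theorem \ref{thm-dom} and Lemma \ref{lem-comp}, the minimizers are exactly the graphs $K_1\vee F$, where $F$ minimizes $\Psi_F(\mu)$ among all graphs with $n-1$ vertices and $m-n+1$ edges.

Lemma \ref{lem-id} (ii) gives
\[
\Psi_F(\mu)\ge\Psi_0:=\frac{a'}{\mu+r}+\frac{b'}{\mu+r+1},
\]
with equality if and only if $F$ is almost regular and each of its components is regular. Both $a'r$ and $b'(r+1)$ are even, since their sum and one of them are. So such an $F$ exists under the hypothesis of (i), which proves (i).

Otherwise, the smaller class $S$ consists of $s$ vertices of some degree $r_1$, where $1\le s\le r_1$. Let $r_2=r_1\pm1$ be the other degree, and note that $r=O(n^{1/3})$. By Lemma \ref{lem-id} (ii), every almost regular $F$ has $\Psi_F(\mu)=\Psi_0+O(r^2/n^4)$, and every other $F$ has $\Psi_F(\mu)\ge\Psi_0+\Omega(n^{-3})$. So an optimal $F$ is almost regular.

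From now on, $A$ and $R$ refer to such an $F$, and $\one_S$ is the indicator vector of $S$. By (\ref{e-var}) with $x=\one/(\mu+r_2)$, it remains to minimize $\one_S\T R\one_S$. Let $z_v=|N_F(v)\cap S|$ for $v\notin S$, and let $z_v=0$ on $S$. Put $p=r_1-s+1$, and let $e(S)$ be the number of edges inside $S$. Then
\begin{equation}\label{e-three}
2e(S)\le s(s-1),\qquad\|z\|^2\ge\sum_vz_v\ge sp,\qquad z\T Az\le\sum_vz_v^2(r_2-z_v)\le(r_2-1)\|z\|^2.
\end{equation}
Let $\gamma=\mu+r_2-1$, $\alpha=(\mu+s-1-p/\gamma)^{-1}$ and $x=\alpha(\one_S-z/\gamma)$. By (\ref{e-three}),
\[
\one_S\T R\one_S\ge2\,\one_S\T x-x\T(\mu I+A)x\ge2\alpha s-\alpha^2\bigl(\mu s+2e(S)-\|z\|^2/\gamma\bigr)\ge\alpha s.
\]
Equality forces equality throughout (\ref{e-three}). That is, $S$ is a clique, $z$ is a $0$--$1$ vector, and the $sp$ vertices of its support induce an $(r_2-1)$-regular graph. This is the structure described in (ii). Conversely, this structure gives $(\mu I+A)x=\one_S$, and so equality holds.

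It remains to decide when the structure exists. The number $sp=sr_1-s(s-1)$ is even, and so is $(n-1-s)r_2$. In particular $r_2\ge1$, since otherwise $s=r_1=1$. As $sp=o(n)$, there is an $r_2$-regular graph on the remaining $n-1-s-sp$ vertices. Thus the structure exists if and only if $sp\ge r_2$. Finally, $sp\ge r_1$, with equality only for $s\in\{1,r_1\}$. So existence fails only when $r_1=r$ and $s=a'\in\{1,r\}$. In that case $r$ is even, because $a'r$ is even. This is the excluded case, and the proof is complete. \qed

\end{document}
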